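\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Fano varieties and purely inseparable maps]{Geometry and arithmetic of Fano varieties under purely inseparable maps}
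\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in positive characteristic, the property of being stably birational to a klt Fano variety passes to purely inseparable quotients. Every purely inseparable quotient of a rational variety is even stably birational to a $\Q$-factorial terminal Fano variety of Picard rank one. This applies to Zariski surfaces of general type and to all geometrically rational varieties over separably closed fields. We also construct a four-dimensional terminal Mori fibre space over a curve which has integral fibres and no section. Four is the smallest possible dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field. The generic fibre of a Mori fibre space is a $\Q$-factorial terminal Fano variety of Picard rank one, and a basic task in birational geometry is to find out which geometric and arithmetic properties this forces. In characteristic zero the constraints are strong: such a variety is rationally connected \cite{Zha06}, and so it has a rational point when $k$ is the function field of a complex curve \cite{GHS03}. In characteristic $p>0$, the latter statement holds for separably rationally connected varieties \cite{dJS03}. We refer to \cite{Esn23} for the corresponding problem over general $C_1$-fields.

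In dimension two, Bernasconi and Tanaka showed that much of the classical picture survives over imperfect fields. A regular del Pezzo surface over a $C_1$-field has a rational point, and so a terminal threefold with a del Pezzo fibration over a curve has a section \cite{BT}. On the other hand, several examples depart from this picture. Koll\'ar found singular Fano varieties which are not separably uniruled \cite{Kol95}. Schr\"oer and Maddock found irregular del Pezzo surfaces \cite{Sch07, Mad16}, and Tanaka found log del Pezzo surfaces ruled over a regular curve of genus one \cite{Tan20}. Recently, Waldron and Witaszek constructed a smooth Fano fourfold without free rational curves \cite{WW26}.

The purpose of this article is to determine how far such behaviour goes in arbitrary dimension. We show that, stably, the Fano condition does not detect purely inseparable maps at all. We call a $k$-variety $Z$ \emph{inseparably rational} if $k(Z)$ has a finite purely inseparable extension of the form $k'(t_1,\dots,t_n)$, where $k'/k$ is finite and the $t_i$ are algebraically independent.

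\begin{theorem}[Theorem \ref{t main}(2)]\label{i terminal}
Let $k$ be a field of characteristic $p>0$ and let $Z$ be an inseparably rational $k$-variety. Then there exists $s\geq 0$ such that $Z\times_k\PP^s_k$ is birational over $k$ to a $\Q$-factorial terminal Fano variety $X$ with $\rho(X)=1$. Moreover, the non-regular locus of $X$ can be required to have arbitrarily large codimension.
\end{theorem}

We say that $Z$ is \emph{stably Fano} if $Z\times_k\PP^s_k$ is birational to a klt Fano variety for some $s\geq 0$. The construction behind Theorem \ref{i terminal} gives the following general principle.

\begin{theorem}[Corollary \ref{c invariance}]\label{i invariance}
Let $k$ be a field of characteristic $p>0$. Let $Z'\dashrightarrow Z$ be a dominant rational map of $k$-varieties such that $k(Z')/k(Z)$ is finite and purely inseparable. Then the following hold.
\begin{enumerate}
\item If $Z'$ is stably Fano, then so is $Z$.
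\item If $[k:k^p]<\infty$, then the converse also holds.
\end{enumerate}
\end{theorem}

Thus, when $[k:k^p]<\infty$, being stably Fano depends only on the perfect closure of the function field. Here are some consequences of Theorem \ref{i terminal}.

\begin{corollary}[Subsection \ref{ss examples}]\label{i examples}
Each of the following varieties is stably birational to a $\Q$-factorial terminal Fano variety of Picard rank one.
\begin{enumerate}
\item A Zariski surface over an algebraically closed field. These include surfaces of general type and all supersingular K3 surfaces in characteristic two.
\item A geometrically rational variety over a separably closed field of characteristic $p$.
\item A geometrically rational regular curve, of any arithmetic genus, over a $C_1$-field of characteristic $p$.
\item A generically smooth conic or quadric bundle over a rational variety in characteristic two.
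\end{enumerate}
\end{corollary}

The integer $s$ in Theorem \ref{i terminal} is large, so one may ask in which dimension the arithmetic results of \cite{BT} first break down. We show that this happens immediately.

\begin{theorem}[Theorem \ref{t section}]\label{i section}
Let $k$ be an algebraically closed field of characteristic two. There exists a morphism $f\colon X\to C$ onto an elliptic curve, with $f_*\MO_X=\MO_C$, such that the following hold.
\begin{enumerate}
\item $X$ is a projective $\Q$-factorial terminal fourfold, $-K_X$ is $f$-ample, and $\rho(X/C)=1$.
\item All closed fibres of $f$ are integral and isomorphic to one another.
\item $f$ has no section.
\end{enumerate}
In particular, the generic fibre is a terminal Fano threefold over a $C_1$-field which violates the Hasse principle.
\end{theorem}

Our constructions give singular varieties. They do not decide whether every \emph{smooth} Fano variety over the function field of a curve has a rational point.

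Let us describe the idea of Theorem \ref{i terminal}. A purely inseparable map of degree $p$ from $\PP^n$ is the quotient by a vector field. If the vector field has large degree, then the quotient has ample canonical class and bad singularities. We add many variables $x_i,y_i$ and extend the vector field by $\sum_i y_i^{a+1}\partial/\partial x_i$. This changes neither its degree nor the stable birational type of the quotient. However, it increases the anticanonical class and pushes the zeros of the vector field into high codimension.

The canonical bundle formula for such quotients goes back to Tate \cite{Tat52}, Rudakov--Shafarevich \cite{RS76} and Ekedahl \cite{Eke87}, and their singularities are studied in \cite{Pos}. Quotients by foliations are also the source of the examples in \cite{Mad16, WW26}. The vector field used for Theorem \ref{i section} is a relative version of Hirokado's \cite{Hir99}, and it is related to Russell's forms of the affine line \cite{Rus70}.

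\section{Preliminaries}

\subsection{Notation}\label{ss notation}

\begin{enumerate}
\item We work over a field $k$ of characteristic $p>0$. A \emph{variety} is an integral separated $k$-scheme of finite type. It need not be geometrically integral. It is \emph{geometrically rational} if its base change to $\overline k$ is a rational variety.

\item A \emph{Fano variety} is a normal projective variety $X$ of positive dimension such that $-K_X$ is an ample $\Q$-Cartier divisor. If $X$ is stably birational to a geometrically integral variety, then $H^0(X,\MO_X)=k$.

\item For a normal variety $X$ with function field $L$, we denote by $\omega_X$ the dualising sheaf and by $\omega_L$ its generic stalk, which depends only on $L/k$. If $\pi\colon Y\to X$ is a finite surjective morphism of normal varieties, then $\pi_*\omega_Y=\mathcal{H}om(\pi_*\MO_Y,\omega_X)$.

\item A \emph{divisorial valuation} of $L$ is one of the form $v=c\cdot\ord_E$, where $c\in\Q_{>0}$ and $E$ is a prime divisor on a normal model of $L$. Its restriction to a subfield containing $k$ is trivial or divisorial, by Abhyankar's inequality and \cite[Lemma 2.22]{Kol13}. It extends uniquely to a finite purely inseparable extension of $L$, and the extension is divisorial.

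\item For $0\neq\eta\in\omega_L$ and $v=c\cdot\ord_E$, we set $\lambda_\eta(v):=c(1+\ord_E\eta)$. If $K_X$ is $\Q$-Cartier and $v$ has a centre on $X$, then the \emph{log discrepancy} is
\[
A_X(v):=\lambda_\eta(v)-v(\dv_X\eta).
\]
We say that $X$ is \emph{klt} if $A_X(v)>0$ for all such $v$. It is \emph{terminal} if $A_X(\ord_E)>1$ for every exceptional prime divisor $E$ over $X$.

\item\label{snc} Assume that $X$ is regular at the centre of $v$. Then $A_X(v)\geq v(\Delta)$ for every reduced simple normal crossing divisor $\Delta$. Moreover, $A_X(\ord_E)$ is at least the codimension of the centre of $E$ \cite[Corollary 2.11]{Kol13}.
\end{enumerate}

\subsection{Quotients by derivations}

Let $L\subset L'=L(\varepsilon)$ be a purely inseparable extension of degree $p$ of function fields over $k$, and let $D:=\partial/\partial\varepsilon$. The map $D^{p-1}\colon L'\to L$ is nonzero and $L$-linear. For $0\neq\eta\in\omega_L$, we define
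\[
\eta^D\in\omega_{L'}=\Hom_L(L',\omega_L),\qquad \eta^D(h):=D^{p-1}(h)\,\eta.
\]
For a divisorial valuation $v$ of $L'$, we set
\[
\delta_D(v):=\inf_{h\in L'^{\times}}\bigl(v(Dh)-v(h)\bigr).
\]
The next lemma is a form of the canonical bundle formula for purely inseparable maps. We give the proof because $k$ is arbitrary.

\begin{lemma}\label{l quotient}
With the notation above, the following hold.
\begin{enumerate}
\item $\lambda_\eta(v|_L)=\lambda_{\eta^D}(v)-(p-1)\delta_D(v)$.
\item Let $S'$ be a normal finitely generated $k$-algebra with $\Frac S'=L'$, and set $S:=S'\cap L$. Assume that $D(S')\subset S'$ and that $Dt=1$ for some $t\in S'$. Then $S'$ is a free $S$-module, and the divisor of $\eta^D$ on $\Spec S'$ is the pullback of the divisor of $\eta$ on $\Spec S$. If $S'$ is regular, then so is $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let us show (1). We may assume that $v$ has value group $\mathbb Z$. Let $O'$ be its valuation ring, let $O:=O'\cap L$, and let $e\in\{1,p\}$ be the ramification index. The extension $O\subset O'$ is finite. Hence $O'=O[t]$, where $t$ is a uniformiser if $e=p$, and $t$ is a unit generating the residue field extension if $e=1$.

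Set $\partial:=\partial/\partial t$, and write $D=g\partial$ with $g=1/\partial\varepsilon$. The $O'$-module $\Hom_O(O',O)$ is generated by $\partial^{p-1}$. We have Tate's formula \cite{Tat52}
\[
D^{p-1}(h)=\partial^{p-1}(g^{p-1}h)\qquad (h\in L').
\]
Indeed, it suffices to check this for $h=\varepsilon^i$ with $0\leq i\leq p-1$. The right hand side is then $g^p\partial^{p-1}(\varepsilon^i\partial\varepsilon)$. This is $0$ for $i<p-1$, and it is $-1$ for $i=p-1$ by the standard identity $\partial^{p-1}(\varepsilon^{p-1}\partial\varepsilon)=-(\partial\varepsilon)^p$.

If $m$ denotes the order of $\eta$ at $O$, we obtain
\[
\lambda_\eta(v|_L)=e(1+m),\qquad \lambda_{\eta^D}(v)=1+em+(p-1)v(g).
\]
If $e=p$, then $\delta_\partial(v)=-1$. If $e=1$, then $\delta_\partial(v)=0$, because $\partial$ kills a uniformiser. In both cases the infimum is attained at $h=t$. Since $\delta_D(v)=v(g)+\delta_\partial(v)$, the assertion (1) follows.

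Let us show (2). We have $L'=L(t)$ and $D=\partial/\partial t$. Write an element of $S'$ as $\sum_{i<p}c_it^i$ with $c_i\in L$. Applying $D^{p-1},D^{p-2},\dots$ in turn, we see that all $c_i$ lie in $S$. Hence $1,t,\dots,t^{p-1}$ is an $S$-basis of $S'$, and $D^{p-1}$ generates $\Hom_S(S',S)$. This gives the assertion on divisors. Finally, regularity descends along faithfully flat maps.
\end{proof}

\subsection{Cones over Fano varieties}

The following is well known when log resolutions exist. The proof below does not use them.

\begin{lemma}\label{l cone}
Let $V$ be a klt Fano variety. Let $H_V$ be an ample Cartier divisor with $-K_V\sim_\Q\alpha H_V$ whose section ring $B$ is generated in degree one. For $s\geq 1$, set $P:=\Proj B[t_1,\dots,t_s]$, where $\deg t_i=1$. Let $H$ be the hyperplane class of $P$ and let $T_i:=\{t_i=0\}$. Then the following hold.
\begin{enumerate}
\item $-K_P\sim_\Q(\alpha+s)H$.
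\item Every divisorial valuation $v$ of $k(P)$ satisfies $A_P(v)>0$ and $A_P(v)\geq\sum_i v(T_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\colon Q:=\PP_V(\MO_V(H_V)\oplus\MO_V^{\oplus s})\to V$. There is a birational morphism $Q\to P$ with exceptional divisor $E\sim H-\varphi^*H_V$. From $K_Q\sim-(s+1)H+\varphi^*(K_V+H_V)$, we get
\[
K_Q+(1-\alpha)E\sim_\Q-(\alpha+s)H.
\]
This proves (1), and shows that $A_P(v)=A_Q(v)-(1-\alpha)v(E)$. Set $\Delta:=E+\sum_i T_i$. Since $\alpha>0$, it suffices to show that $A_Q(v)>0$ and $A_Q(v)\geq v(\Delta)$.

Locally over $V$, the divisor $\Delta$ is the union of the coordinate hyperplanes in $V\times\PP^s$. If $v$ is trivial on $k(V)$, then its centre lies on the generic fibre of $\varphi$, and we apply Subsection \ref{ss notation}(\ref{snc}). Otherwise, there exist a birational morphism $V'\to V$ from a regular (not necessarily proper) variety and a regular prime divisor $G\subset V'$ such that $v|_{k(V)}=c\cdot\ord_G$. The valuation $v$ has a centre on the regular variety $Q':=Q\times_VV'$, on which the pullback of $G+\Delta$ has simple normal crossings. Therefore
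\[
A_Q(v)=A_{Q'}(v)+c\,(A_V(\ord_G)-1)\geq v(\Delta)+c\,A_V(\ord_G)>v(\Delta). \qedhere
\]
\end{proof}

\section{Fano models of purely inseparable quotients}

In this section, we prove Theorems \ref{i terminal} and \ref{i invariance}.

\subsection{Construction}

\begin{notation}\label{n construction}
Let $V$, $H_V$, $\alpha$ and $B$ be as in Lemma \ref{l cone}. Let $Z$ be a variety such that $k(V)$ is a purely inseparable extension of $k(Z)$ of degree $q=p^r$.
\begin{enumerate}
\item Fix a chain of extensions of degree $p$
\[
k(V)=L_0\supset L_1\supset\dots\supset L_r=k(Z),\qquad L_{j-1}=L_j(e_j).
\]
Fix $0\neq z\in B_1$. Then $L_0[z^{\pm1}]$ is the localisation of $B$ at its nonzero homogeneous elements.

\item For $1\leq j\leq r$, let $g_j$ be the $q$-th power of a nonzero homogeneous element of $B$, to be chosen in Lemma \ref{l choice}. Set $a_j:=\deg g_j$. Note that $g_j\in L_r\,z^{a_j}$.

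\item For $N\geq 1$, let $R_0:=B[y_i,x_{ij}]$ be the polynomial ring in $s:=N(r+1)$ variables of degree one, where $1\leq i\leq N$ and $1\leq j\leq r$. We define homogeneous elements of degree one by
\[
u_{ij}:=x_{ij}-\frac{e_j}{g_j}\,y_i^{a_j+1}\in\Frac R_0.
\]
The elements $z,y_i,u_{ij}$ are algebraically independent over $L_0$ and generate $\Frac R_0$ over it.

\item For $0\leq j\leq r$, we set
\[
F_j:=L_j\Bigl(\frac{y_i}{z},\frac{u_{il}}{z}\ \Big|\ 1\leq i\leq N,\ 1\leq l\leq r\Bigr),\qquad
R_j:=R_0\cap F_j(z),\qquad X_j:=\Proj R_j.
\]
Since $R_0\subset F_0[z]$, we have $R_j=R_0\cap F_j[z]$, which is a graded normal domain. It contains $k\cdot R_0^q$. Hence it is a finitely generated $k$-algebra with fraction field $F_j(z)$, and $R_0$ is finite over it. We obtain finite universal homeomorphisms of normal projective varieties
\[
\pi\colon P:=X_0\longrightarrow X_1\longrightarrow\dots\longrightarrow X_r=:X,\qquad k(X_j)=F_j.
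\]
By the definition of $F_r$, the variety $X$ is birational to $Z\times_k\PP^s_k$.

\item Let $D_j:=g_j\,\partial/\partial e_j$, a derivation of $F_{j-1}(z)$ with kernel $F_j(z)$. It raises degrees by $a_j$. We have $x_{il}\in R_{j-1}$ for $l\geq j$, and
\begin{equation}\label{e D}
D_j(x_{ij})=y_i^{a_j+1},\qquad D_j(x_{il})=0\quad\text{for } l>j.
\end{equation}
\end{enumerate}
\end{notation}

The essential point of the next lemma is that the degrees $a_j$ do not grow with $N$.

\begin{lemma}\label{l choice}
The elements $g_1,\dots,g_r$ can be chosen, independently of $N$, so that $D_j$ preserves the ring $R_{j-1}[y_i^{-1}]$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
We use the following elementary fact. If $M\subset M'$ are fields and $\mathbf t$ is a set of variables, then $M'[\mathbf t]\cap M(\mathbf t)=M[\mathbf t]$.

\setcounter{step}{0}
\begin{step}
The assertion holds for $N=1$.
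\end{step}

We omit the index $i$. Assume that $g_1,\dots,g_{j-1}$ have been chosen, and set
\[
T:=B[y^{\pm1},x_1,\dots,x_{j-1}]\cap L_{j-1}(z,y,u_1,\dots,u_{j-1}).
\]
This is a finitely generated $k$-algebra, for the same reason as in Notation \ref{n construction}(4). It is contained in $L_{j-1}[z^{\pm1},y^{\pm1},u_1,\dots,u_{j-1}]$, on which $\partial/\partial e_j$ acts through the coefficients. Hence $\partial/\partial e_j$ maps $T$ into
\[
L_0[z^{\pm1},y^{\pm1},u_1,\dots,u_{j-1}]=L_0[z^{\pm1}][y^{\pm1},x_1,\dots,x_{j-1}].
\]
Pick a nonzero homogeneous element $h\in B$ which clears the denominators of the images of finitely many generators of $T$. Set $g_j:=h^q$. Then $D_j(T)\subset T$.

Whatever the later choices are, we have $F_{j-1}(z)=L_{j-1}(z,y,u_1,\dots,u_{j-1})(x_j,\dots,x_r)$. It follows that $R_{j-1}[y^{-1}]=T[x_j,\dots,x_r]$. This ring is preserved by $D_j$ because of (\ref{e D}).

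\begin{step}
The same elements $g_1,\dots,g_r$ work for every $N$.
\end{step}

By symmetry, it suffices to treat $y_1$. For $i\geq 2$, set
\[
w_{il}:=x_{il}-\Bigl(\frac{y_i}{y_1}\Bigr)^{a_l+1}x_{1l}=u_{il}-\Bigl(\frac{y_i}{y_1}\Bigr)^{a_l+1}u_{1l}\in F_r(z).
\]
Let $R'_j$ and $F'_j$ be the rings and fields of the case $N=1$, formed with the variables $y_1,x_{1l}$. The first expression for $w_{il}$ shows that $R_0[y_1^{-1}]$ is the polynomial ring over $R'_0[y_1^{-1}]$ in the variables $y_i,w_{il}$ with $i\geq 2$. The second shows that $F_{j-1}(z)=F'_{j-1}(z)(y_i,w_{il})$. Therefore
\[
R_{j-1}[y_1^{-1}]=R'_{j-1}[y_1^{-1}][\,y_i,w_{il}\mid i\geq 2,\ 1\leq l\leq r\,].
\]
As $D_j$ kills $y_i$ and $w_{il}$, we conclude by Step 1.
\end{proof}

\subsection{Canonical divisor and singularities}

From now on, we fix $g_1,\dots,g_r$ as in Lemma \ref{l choice}. We set
\[
b:=(p-1)\sum_{j=1}^r a_j,\qquad c:=b+(p-1)r.
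\]
These integers do not depend on $N$. Let $Y_i:=\{y_i=0\}\subset P$, and let $\Sigma:=\bigcap_i Y_i$, which has codimension $N$ in $P$.

\begin{proposition}\label{p key}
Assume that $N\geq 2$. Then the following hold.
\begin{enumerate}
\item If $P$ is regular, then $X\setminus\pi(\Sigma)$ is regular.
\item $K_X$ is $\Q$-Cartier and $\pi^*K_X\sim K_P+bH$.
\item Let $v$ be a divisorial valuation of $k(P)$ and set $\nu:=\min_i v(Y_i)$. Then
\[
A_X(v|_{k(X)})\geq A_P(v)-c\,\nu.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S_{ij}$ be the degree zero part of $R_j[y_i^{-1}]$. It is the coordinate ring of the open subset $\{y_i\neq0\}$ of $X_j$. Set $D_{ij}:=y_i^{-a_j}D_j$. This is a derivation of $F_{j-1}$ with kernel $F_j$. It preserves $S_{i,j-1}$ by Lemma \ref{l choice}, and (\ref{e D}) gives
\begin{equation}\label{e one}
D_{ij}(x_{ij}/y_i)=1.
\end{equation}
Hence Lemma \ref{l quotient}(2) applies to every extension $S_{ij}\subset S_{i,j-1}$. In particular, (1) holds.

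Let us show (2). Fix $0\neq\eta\in\omega_{F_r}$, and set
\[
\eta_i:=\bigl(\cdots(\eta^{D_{ir}})\cdots\bigr)^{D_{i1}}\in\omega_{F_0}.
\]
By Lemma \ref{l quotient}(2), we have $\dv_P\eta_i=\pi^*\dv_X\eta$ on $\{y_i\neq0\}$. For two indices $i$ and $i'$, we have $D_{ij}=(y_{i'}/y_i)^{a_j}D_{i'j}$ with $y_{i'}/y_i\in F_r$. Hence $\eta_i=(y_{i'}/y_i)^b\,\eta_{i'}$. It follows that
\begin{equation}\label{e K}
\pi^*\dv_X\eta=\dv_P\eta_i+bY_i
\end{equation}
on $P\setminus\Sigma$. As $N\geq2$, this equality of Weil divisors holds on $P$. In particular, $\pi^*K_X$ is $\Q$-Cartier. If $m\pi^*K_X$ is the divisor of $h$ on an open set, then $h^q\in k(X)$, and $mqK_X$ is the divisor of $h^q$ on the corresponding open set of $X$. Thus (2) holds.

Let us show (3). We use the letter $v$ also for its restrictions to the fields $F_j$. Choose $i$ with $v(Y_i)=\nu$. By Lemma \ref{l quotient}(1) and (\ref{e K}), we get
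\begin{align*}
A_X(v)&=\lambda_{\eta_i}(v)-(p-1)\sum_{j=1}^r\delta_{D_{ij}}(v)-v(\dv_P\eta_i)-b\nu\\
&=A_P(v)-b\nu-(p-1)\sum_{j=1}^r\delta_{D_{ij}}(v).
\end{align*}
By (\ref{e one}), we have
\[
\delta_{D_{ij}}(v)\leq-v(x_{ij}/y_i)=\nu-v(\{x_{ij}=0\})\leq\nu.
\]
Thus (3) holds.
\end{proof}

\subsection{Proof of the main theorems}

\begin{theorem}\label{t main}
We use Notation \ref{n construction}, and we assume that $N>c+q$. Then the following hold.
\begin{enumerate}
\item $X$ is a klt Fano variety birational to $Z\times_k\PP^s_k$.
\item If $(V,H_V)=(\PP^n_{k'},\MO(1))$ for a finite extension $k'/k$, then $X$ is $\Q$-factorial and terminal, $\rho(X)=1$, and $X$ is regular outside a closed subset of codimension $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let us show (1). By Lemma \ref{l cone}(1) and Proposition \ref{p key}(2), we have
\[
-\pi^*K_X\sim_\Q(\alpha+s-b)H.
\]
Since $s\geq N>b$ and $\pi$ is finite and surjective, $-K_X$ is ample.

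Let $E$ be a prime divisor over $X$, and let $v$ be the extension of $\ord_E$ to $k(P)$. Set $\nu:=\min_iv(Y_i)$. If $\nu=0$, then $A_X(\ord_E)\geq A_P(v)>0$ by Proposition \ref{p key}(3) and Lemma \ref{l cone}(2). Assume that $\nu>0$. As $v$ takes values in $\frac1q\mathbb Z$ and each $Y_i$ is Cartier, we have $\nu\geq1/q$. Lemma \ref{l cone}(2) gives $A_P(v)\geq N\nu$. Hence
\begin{equation}\label{e terminal}
A_X(\ord_E)\geq(N-c)\nu\geq\frac{N-c}{q}>1.
\end{equation}
Thus (1) holds.

Let us show (2). Now $P=\PP^{n+s}_{k'}$. Since $\pi$ is finite and purely inseparable, $X$ is $\Q$-factorial and $\rho(X)=1$. By Proposition \ref{p key}(1), $X$ is regular outside $\pi(\Sigma)$. Let $E$ be an exceptional prime divisor over $X$. If its centre is contained in $\pi(\Sigma)$, then $\nu>0$ and (\ref{e terminal}) applies. Otherwise, $X$ is regular at the generic point of the centre, and so $A_X(\ord_E)\geq2$. Hence $X$ is terminal.
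\end{proof}

Theorem \ref{i terminal} follows from Theorem \ref{t main}(2) by taking $N$ large. If $\dim Z=0$, we first replace $Z$ by $Z\times_k\PP^1_k$.

\begin{corollary}\label{c invariance}
Let $Z$ and $Z'$ be varieties such that $k(Z')$ is a finite purely inseparable extension of $k(Z)$. If $Z'$ is stably Fano, then so is $Z$. The converse holds if $[k:k^p]<\infty$.
\end{corollary}

\begin{proof}
Assume that $Z'\times_k\PP^m_k$ is birational to a klt Fano variety $V$. Let $H_V$ be a sufficiently divisible multiple of $-K_V$. Applying Theorem \ref{t main}(1) to $V$ and $Z\times_k\PP^m_k$, we see that $Z$ is stably Fano.

Conversely, assume that $[k:k^p]<\infty$ and that $Z\times_k\PP^m_k$ is birational to a klt Fano variety $V$. Take a power $q$ of $p$ such that $k(Z')\subset k(Z)^{1/q}$. Let $Z^{1/q}$ and $V^{1/q}$ be the schemes with structure sheaves $\MO_Z^{1/q}$ and $\MO_V^{1/q}$. They are $k$-varieties, because $k^{1/q}/k$ is finite. The $k^{1/q}$-scheme $V^{1/q}$ is identified with the $k$-scheme $V$ by the $q$-th power map, and hence it is a klt Fano variety. It is birational to $Z^{1/q}\times_k\PP^m_k$. Thus $Z^{1/q}$ is stably Fano, and so is $Z'$ by the first part.
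\end{proof}

\subsection{Examples}\label{ss examples}

We check that the varieties in Corollary \ref{i examples} are inseparably rational.

\begin{example}[Zariski varieties]
Let $Z$ be a variety with an affine equation $w^{p^e}=h(t_1,\dots,t_n)$. Then $k(Z)\subset k'(t_1^{1/p^e},\dots,t_n^{1/p^e})$, where $k'$ is generated over $k$ by the $p^e$-th roots of the coefficients of $h$. When $k=\overline k$, $n=2$ and $e=1$, these are the Zariski surfaces. They include surfaces of general type and, for $p=2$, all supersingular K3 surfaces \cite{RS78}.
\end{example}

\begin{example}[Geometrically rational varieties]\label{e geom rat}
Let $Z$ be a geometrically rational variety. If $k$ is separably closed, then $Z\times_kk'$ is rational over a finite purely inseparable extension $k'/k$. Hence $Z$ is inseparably rational.

The same conclusion holds if $Z$ is a projective curve and $k$ is a $C_1$-field. Indeed, the normalisation of $Z\times_kk'$ is a smooth conic over some finite purely inseparable extension $k'$. This conic is $\PP^1_{k'}$, since $k'$ is again $C_1$.
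\end{example}

\begin{example}[Quadric bundles, $p=2$]
Let $K:=k(t_1,\dots,t_n)$, and assume that $k(Z)$ is the function field of a smooth quadric $Q$ of positive dimension over $K$. The polar form of $Q$ is alternating in at least three variables, so it vanishes on a two-dimensional subspace. On this subspace, the equation of $Q$ reads $ax^2+a'y^2=0$. Hence $Q$ has a point over $K':=k'(t_1^{1/2},\dots,t_n^{1/2})$ for a finite purely inseparable extension $k'/k$. Therefore $Q\times_KK'$ is rational over $K'$.
\end{example}

\section{Arithmetic of terminal Fano varieties}

\subsection{Rational points}

Theorem \ref{i terminal} transfers the arithmetic of inseparably rational varieties to Fano varieties.

\begin{corollary}\label{c points}
Assume that $k$ is infinite, and let $Z$ be a proper inseparably rational variety. Then there is a $\Q$-factorial terminal Fano variety $X$ with $\rho(X)=1$ such that the following hold.
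\begin{enumerate}
\item $X(k)$ is Zariski dense in $X$ if and only if $Z(k)$ is Zariski dense in $Z$.
\item If $Z(k)=\emptyset$, then the regular locus of $X$ has no $k$-rational point.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $X$ as in Theorem \ref{i terminal}. Then (1) holds because $X$ is birational to $Z\times_k\PP^s_k$, and (2) follows from the Lang--Nishimura theorem.
\end{proof}

Corollary \ref{c points} does not exclude rational points in the non-regular locus. We now give a low-dimensional construction in which there are no rational points at all.

\subsection{Mori fibre spaces without sections}

\begin{notation}\label{n section}
Assume that $k$ is algebraically closed.
\begin{enumerate}
\item Set $q:=4$ if $p=2$, and $q:=p$ if $p$ is odd. Fix an integer $n\geq(p-1)(q-1)$. Note that $n>p$, and that $n=3$ is allowed when $p=2$.
\item Let $\Gamma$ be an ordinary elliptic curve. Fix a point $\tau\in\Gamma(k)$ of order $p$ and a nonzero invariant vector field $\theta$ with $\theta^p=\theta$. Let $\Gamma\to\Gamma_1$ be the quotient by $\theta$, so that $k(\Gamma_1)=k(\Gamma)^p$.
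\item Let $x_0,\dots,x_n$ be the coordinates of $\PP^n$, and set $t_i:=x_i/x_0$. On $\Gamma\times\PP^n$, consider the rational vector field
\[
D:=\theta+\sum_{i=1}^n(t_i-t_i^q)\frac{\partial}{\partial t_i}.
\]
Since $D^2t_i=Dt_i$, we have $D^p=D$. Let $W$ be the quotient of $\Gamma\times\PP^n$ by $D$. It is a normal projective variety with a morphism $W\to\Gamma_1$.
\item Let $\sigma$ be the automorphism of $\Gamma\times\PP^n$ given by
\[
(\gamma,t_1,t_2,\dots,t_n)\mapsto(\gamma+\tau,\,t_1+1,\,t_2,\dots,t_n).
\]
It has order $p$ and preserves $D$, and it acts freely on $W$ and on $\Gamma_1$. We set
\[
f\colon X:=W/\langle\sigma\rangle\longrightarrow C:=\Gamma_1/\langle\sigma\rangle.
\]
Then $C$ is an elliptic curve, $\Gamma_1\to C$ is \'etale, $W=X\times_C\Gamma_1$, and $f_*\MO_X=\MO_C$.
\end{enumerate}
\end{notation}

\begin{theorem}\label{t section}
We use Notation \ref{n section}. Then the following hold.
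\begin{enumerate}
\item $X$ is a projective $\Q$-factorial terminal variety of dimension $n+1$, $-K_X$ is $f$-ample, and $\rho(X/C)=1$.
\item The closed fibres of $f$ are integral and isomorphic to one another. Moreover, $f$ has a section over the completed local ring at every closed point of $C$.
\item $f$ has no section.
\end{enumerate}
\end{theorem}

\begin{proof}
We divide the proof into four steps.

\setcounter{step}{0}
\begin{step}\label{s sing}
$X$ is terminal and Cohen--Macaulay.
\end{step}

As $W\to X$ is \'etale, we may compute on $W$. The vector field $D$ is regular and nowhere zero on $\Gamma\times\A^n=\{x_0\neq0\}$. Fix $i\geq1$, and use the coordinates $w_j:=x_j/x_i$, $j\neq i$, on the chart $\{x_i\neq0\}$. Set $\xi:=w_0^{q-1}D$. A direct computation gives
\begin{equation}\label{e xi}
\xi=w_0^{q-1}\theta+\sum_{j\neq i}(w_j-w_j^q)\frac{\partial}{\partial w_j}.
\end{equation}
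The derivation $\xi^p$ kills $k(W)$, so it is a multiple of $\xi$. Since $\xi^pw_0=\xi w_0\neq0$, we get $\xi^p=\xi$. Moreover, $\xi$ preserves the ideal $(w_0)$. Hence, for a function $\varphi$ on $\Gamma$,
\begin{equation}\label{e lift}
\widetilde\varphi:=\varphi-\xi^{p-1}\varphi\quad\text{satisfies}\quad \xi\widetilde\varphi=0\quad\text{and}\quad\widetilde\varphi\equiv\varphi\pmod{w_0}.
\end{equation}

By (\ref{e xi}), the zeros of $\xi$ are the curves $\Gamma\times\{a\}$, where $a$ is an $\F_q$-point of the hyperplane $\{x_0=0\}$. Away from their images, $W$ is smooth \cite{RS76}. Take a closed point on one of these curves and a local parameter $\varphi$ of $\Gamma$ there. Then $\widetilde\varphi$ and the $n$ functions $w_j-w_j^q$ form a regular system of parameters. They are eigenvectors of $\xi$ with eigenvalues $0,1,\dots,1$. Therefore $W$ is formally the product of a line and the cone over the $p$-th Veronese embedding of $\PP^{n-1}$. This singularity is Cohen--Macaulay. It is resolved by blowing up the singular locus, and the exceptional divisor has discrepancy $n/p-1>0$.

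\begin{step}
The assertion (1) holds.
\end{step}

Let $H$ be the hyperplane class of $\PP^n$. By (\ref{e xi}), the saturated subsheaf of the tangent sheaf of $\Gamma\times\PP^n$ generated by $D$ is $\MO(-(q-1)H)$. By the canonical bundle formula \cite{RS76, Eke87}, the pullback of $-K_X$ to $\Gamma\times\PP^n$ is linearly equivalent to
\[
\bigl(n+1-(p-1)(q-1)\bigr)H.
\]
The coefficient is positive, so $-K_X$ is $f$-ample. Since $\Gamma\times\PP^n\to X$ is finite and surjective, $X$ is $\Q$-factorial and $\rho(X/C)=1$.

\begin{step}\label{s local}
The assertion (2) holds.
\end{step}

The translations of $\Gamma$ preserve $D$ and commute with $\sigma$. Hence they act on $X$, and they permute the closed fibres of $f$ transitively.

Let $W^\circ\subset W$ be the image of $\Gamma\times\A^n$. The morphisms $\Gamma\times\A^n\to W^\circ$ and $\Gamma\to\Gamma_1$ are $\mu_p$-torsors, and the projection $\Gamma\times\A^n\to\Gamma$ is equivariant. Therefore
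\begin{equation}\label{e descent}
\Gamma\times\A^n=W^\circ\times_{\Gamma_1}\Gamma.
\end{equation}
In particular, $W^\circ\to\Gamma_1$ is smooth and surjective. Thus every closed fibre of $f$ has a smooth point, which lifts to a section over the completed local ring. The closed fibres are irreducible and generically smooth, and they are Cohen--Macaulay by Step \ref{s sing}. Hence they are integral.

\begin{step}\label{s global}
The assertion (3) holds.
\end{step}

Set $K:=k(\Gamma)$. Suppose that $f$ has a section. By base change, we get a $\sigma$-invariant point $w$ on the generic fibre of $W\to\Gamma_1$ whose residue field is $k(\Gamma_1)=K^p$.

Assume that $w\notin W^\circ$. Then the preimage of $w$ in $\PP^n_K$ lies in $\{x_0=0\}\cap\{x_i\neq0\}$ for some $i$. By (\ref{e lift}), every element of $K$ is the value at $w$ of a regular function on $W$. Thus the residue field of $w$ contains $K$, which is absurd.

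Hence $w\in W^\circ$. By (\ref{e descent}), its preimage is a $K$-rational point $(h_1,\dots,h_n)$ of $\A^n_K$ whose ideal is preserved by $D$. Evaluating $D(t_i-h_i)$ at this point, we obtain
\begin{equation}\label{e ode}
\theta h_i=h_i-h_i^q\qquad(1\leq i\leq n).
\end{equation}
Suppose that $h_i$ has a pole of order $m\geq1$ at some point of $\Gamma$. Then the right hand side of (\ref{e ode}) has a pole of order $qm$, and the left hand side has a pole of order at most $m+1$. This is impossible, as $q\geq3$. Hence each $h_i$ is constant. On the other hand, the $\sigma$-invariance of $w$ means that $h_1(\gamma+\tau)=h_1(\gamma)+1$. This is a contradiction.
\end{proof}

Theorem \ref{i section} is the case $p=2$ and $n=3$ of Theorem \ref{t section}.

\begin{remark}
\begin{enumerate}
\item The dimension in Theorem \ref{i section} is optimal. A terminal Mori fibre space over a curve has a section in dimension two by Tsen's theorem, and in dimension three by \cite[Theorem 1.5]{BT}.
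\item Step \ref{s global} shows that the sections of $W\to\Gamma_1$ correspond to the constant solutions of (\ref{e ode}), that is, to the points of $\F_q^n$. For $p=2$ and $n=3$, we thus obtain a terminal Fano threefold over the function field of a curve over an algebraically closed field which has exactly $64$ rational points.
\end{enumerate}
\end{remark}

\end{document}
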